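\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bignorm}[1]{\Big\|#1\Big\|}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Strichartz estimates for Schr\"odinger equations with slowly decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
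\maketitle

\begin{abstract}
We give a short proof of Mizutani's global-in-time Strichartz estimates for slowly decaying repulsive potentials, for all admissible pairs including the double endpoint. One argument covers all energies, all dimensions $n\ge2$, and both smooth potentials and singular ones such as $Z|x|^{-\mu}$ with $Z>0$ and $0<\mu<2$. Dispersion is obtained from a minimal velocity bound and an energy estimate. No parametrix, pseudodifferential calculus or limiting absorption principle is used.
\end{abstract}

\section{Introduction}
\subsection{Main results}

Let $H=-\Delta+V(x)$ act on $L^2(\R^n)$, where $n\ge2$ and $V$ is real. The global-in-time Strichartz estimates for the problem $i\partial_tu=Hu+F$, $u(0)=u_0$, are the inequalities
\begin{align}
\label{hom}
\norm{e^{-itH}u_0}_{L^p(\R;L^q(\R^n))}&\le C\norm{u_0}_{L^2(\R^n)},\\
\label{inhom}
\bignorm{\int_0^te^{-i(t-s)H}F(s)ds}_{L^p(\R;L^q(\R^n))}&\le C\norm{F}_{L^{\tilde p'}(\R;L^{\tilde q'}(\R^n))}
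\end{align}
for $u_0\in L^2$ and $F\in L^{\tilde p'}(\R;L^{\tilde q'})\cap L^1_{\mathrm{loc}}(\R;L^2)$. The pairs $(p,q)$ and $(\tilde p,\tilde q)$ are \emph{admissible}, meaning that
$$
p\ge2,\quad 2/p=n(1/2-1/q),\quad (n,p,q)\ne(2,2,\infty).
$$
We consider potentials of size $|x|^{-\mu}$ at infinity, with $0<\mu<2$. In the smooth case the hypotheses are the following, with positive constants $C_\alpha,c,R_0$:
\begin{itemize}
\item[(H1)] $|\partial^\alpha V(x)|\le C_\alpha(1+|x|)^{-\mu-|\alpha|}$ on $\R^n$, for every $\alpha$;
\item[(H2)] $V(x)\ge c(1+|x|)^{-\mu}$ on $\R^n$;
\item[(H3)] $-x\cdot\nabla V(x)\ge c(1+|x|)^{-\mu}$ for $|x|\ge R_0$.
\end{itemize}
Our aim is a simple proof of the next two theorems.

\begin{theorem}\label{thm1}
Let $n\ge2$ and $\mu\in(0,2)$. If $V\in C^\infty(\R^n;\R)$ obeys {\rm(H1)--(H3)}, then \eqref{hom} and \eqref{inhom} hold for all admissible $(p,q)$ and $(\tilde p,\tilde q)$.
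\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge2$, $\mu\in(0,2)$, $Z>0$, and let $V_S\in C^\infty(\R^n;\R)$ obey $|\partial^\alpha V_S(x)|\le C_\alpha(1+|x|)^{-1-\mu-|\alpha|}$ for every $\alpha$. Put $M_\ell=\norm{|x|^\mu(x\cdot\nabla)^\ell V_S}_{L^\infty}$. The same conclusion holds for
$$
V=Z|x|^{-\mu}+\ep V_S,\qquad 0\le\ep<\min(Z/M_0,\ \mu Z/M_1).
$$
\end{theorem}

\begin{remark}
In both theorems $H$ is the form sum, and it has the same form domain as $-\Delta$. The statements are due to Mizutani \cite{Miz}, except for the case $n=2$ of Theorem \ref{thm2}, which Taira \cite{Tai} deduced from Theorem \ref{thm1}. Only the proof is new here.
\end{remark}

Let us review the background. For $V=0$ the estimates go back to Strichartz \cite{Str}, and the endpoint to Keel--Tao \cite{KeTa}. Potentials decaying at least like $|x|^{-2}$ can be treated, under suitable spectral assumptions, as perturbations of the free equation \cite{RoSc,BPST}. Slower decay is out of reach of that method, and Goldberg--Vega--Visciglia \cite{GVV} found nonnegative potentials, homogeneous of degree $-\mu$, for which the estimates fail.

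As far as we know, the only earlier proof of Theorem \ref{thm1} is the one in \cite{Miz}, which builds on the work of Bouclet--Tzvetkov \cite{BoTz1,BoTz2} on long-range metrics. It expands functions of $H$ in two rescaled pseudodifferential calculi and constructs a WKB parametrix and an Isozaki--Kitada parametrix. The errors are controlled by Nakamura's uniform resolvent estimate \cite{Nak} and by semiclassical bounds for powers of the resolvent. The double endpoint requires a decomposition into sixteen terms, and Theorem \ref{thm2} a further perturbation argument. The proof below needs none of these steps. The classical facts that it quotes are listed in Subsection \ref{sub_tools}.

\subsection{Notation}
We write $\<x\>=(1+|x|^2)^{1/2}$, $\norm{\cdot}_q$ for the norm of $L^q(\R^n)$, $\norm{\cdot}_{p\to q}$ for the operator norm from $L^p$ to $L^q$, and $\norm{\cdot}=\norm{\cdot}_{2\to2}$. The $L^2$-Sobolev spaces are denoted by $\cH^m$, and $\norm{\cdot}_{C^m}$ is the sum of the sup norms of the derivatives of order at most $m$. We set $\hat g(s)=\int e^{-isr}g(r)dr$. All cutoffs are real. We fix $\chi\in C_0^\infty(\R^n;[0,1])$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

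Implicit constants may depend on $n$, $V$, the exponents and the cutoffs. They never depend on the energy parameter $\lambda$, on times, or on points and radii. A function or operator is $O(r^{-\infty})$ if its $L^2$ norm, respectively its operator norm on $L^2$, is at most $C_N\<r\>^{-N}$ for every $N$.

A function $f$, depending on parameters, is \emph{concentrated at $y$} if
$$
\one_{|x-y|\ge r}f=O(r^{-\infty}),\qquad r\ge0.
$$
Then $\norm f_1+\norm{\<x-y\>^Nf}_2\lesssim1$ for each $N$. A uniformly bounded operator $T$ preserves concentration at $y$ whenever
\begin{equation}\label{preserve}
\one_{|x-y|\ge5r}\,T\,\one_{|x-y|\le r}=O(r^{-\infty}),\qquad r\ge1.
\end{equation}

\subsection{Outline of the proof}
After localizing at energy $\lambda^2$ and rescaling this energy to $1$, the potential is $O((L/|x|)^\mu)$ for a single parameter $L\ge1$. We follow one wave, concentrated at time $0$ at a point $y$. The main observation, Proposition \ref{prop_decay}, is that the wave decays like $t^{-n/2}$ in $L^\infty$ as long as
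\begin{itemize}
\item[(a)] its mass in the expanding ball $|x|\le c(|y|+t)$ is negligible, and
\item[(b)] the accumulated force $L^\mu\int_0^t(|y|+s)^{-1-\mu}ds$ is small.
\end{itemize}
Indeed, by (a) we may delete the potential in that ball. By (b), a real phase factor absorbs the rest of the potential, and the remaining amplitude obeys a uniform $\cH^k$ energy estimate in the variable $(x-y)/(1+t)$. Sobolev's inequality then gives the decay. Since we estimate the true solution, there is no approximate solution to construct.

Both conditions hold for $t\le\delta L$ when $|y|\gtrsim L$. They hold for all $t\ge0$ when $|y|\gg L$ and the wave is outgoing. The region $|y|\ll L$ is classically forbidden. These dispersive bounds give the Strichartz estimates for the outgoing and incoming parts. For the part in $|x|\lesssim L$ we sum the short time estimates by means of local decay.

Several ideas are borrowed. The scale $L$ and the division into compact, outgoing and incoming parts are those of \cite{Miz}, and the summation over time intervals is a variant of \cite{StTa}. That dispersion for one sign of time suffices was observed in \cite{BoTz1} and, for the double endpoint, in \cite{HaZh}. Splitting a state by the generator of dilations goes back to Mourre \cite{Mou}. Our minimal velocity bound is a uniform version of that of Hunziker--Sigal--Soffer \cite{HSS}; we prove it with the commutator Taylor polynomials of Jensen--Mourre--Perry \cite{JMP}. Time-dependent truncations and Hamilton--Jacobi phases are standard in long-range scattering \cite{Yaf,DeGe,KaMi}. Energy estimates for the amplitude appear in nonlinear problems \cite{Gre,GiVe}, and \cite{Won,Had1} contain related derivations of decay from weighted $L^2$ bounds. The functional calculus through the wave equation is from \cite{CGT}, and Lemma \ref{lem_two} is proved by the near--far argument of \cite{HaTo,Had2}.

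Section \ref{sec_pre} reduces the theorems to a single energy and proves the $L^2$ propagation bounds. Sections \ref{sec_hom} and \ref{sec_inhom} treat the homogeneous and the inhomogeneous estimates. Throughout, $V$ is as in either theorem.

\section{Preliminaries}\label{sec_pre}
\subsection{Classical tools}\label{sub_tools}
Apart from textbook material, we use the following results.
\begin{itemize}
\item[(F1)] If $P=-\Delta+W$ with $0\le W\in L^1_{\mathrm{loc}}$, then $0\le e^{-tP}(x,y)\le(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$, and $\cos(s\sqrt P)$ enlarges supports by at most $|s|$ \cite{Sim,Sik}.
\item[(F2)] For such $P$ and $1<q<\infty$, if $|m^{(k)}(s)|\le C_ks^{-k}$ for all $k\ge0$, then $\norm{m(P)}_{q\to q}$ is bounded in terms of finitely many $C_k$ \cite{DOS}.
\item[(F3)] Under (H1), $H$ has no positive eigenvalue \cite[Theorem XIII.58]{ReSi}.
\item[(F4)] Suppose $\norm{T(t)}\lesssim1$ and $\norm{T(t)T(s)^*}_{1\to\infty}\lesssim|t-s|^{-n/2}$ for $s\ne t$ in an interval. Then, on that interval and for all admissible pairs, $f\mapsto T(t)f$ is bounded from $L^2$ to $L^p_tL^q_x$, and $F\mapsto\int_{s<t}T(t)T(s)^*F(s)ds$ from $L^{\tilde p'}_tL^{\tilde q'}_x$ to $L^p_tL^q_x$. The bounds do not depend on the interval \cite{KeTa}.
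\item[(F5)] Let $K(t,s)$ be a bounded continuous kernel with values in the operators between Banach spaces $X$ and $Y$. If $F\mapsto\int K(t,s)F(s)ds$ is bounded from $L^a(\R;X)$ to $L^b(\R;Y)$ and $a<b$, then so is $F\mapsto\int_{s<t}K(t,s)F(s)ds$, with norm at most $C_{a,b}$ times as large \cite{ChKi}.
\end{itemize}

\subsection{Dilation and rescaled Hamiltonians}
For $\lambda>0$, a dilation conjugates $\lambda^{-2}H$ to
$$
P=-\Delta+W,\qquad W(x)=\lambda^{-2}V(x/\lambda).
$$
We put $U(t)=e^{-itP}$ and $L=\max(1,\lambda^{1-2/\mu})$. In both theorems $V\gtrsim\varrho^{-\mu}$ and $|\partial^\alpha V|\lesssim\varrho^{-\mu-|\alpha|}$, with $\varrho=1+|x|$ or $\varrho=|x|$. Hence, for $x\ne0$,
\begin{gather}
\label{W1}
|\partial^\alpha W|\lesssim L^\mu|x|^{-\mu-|\alpha|},\qquad |(x\cdot\nabla)^kW|\lesssim W,\\
\label{W2}
W\gtrsim L^\mu(1+|x|)^{-\mu}\quad\text{if }L>1.
\end{gather}
Let $A=-i(x\cdot\nabla+n/2)$, so that $e^{i\sigma A}f(x)=e^{n\sigma/2}f(e^\sigma x)$. As forms,
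\begin{equation}\label{dil}
e^{-i\sigma A}Pe^{i\sigma A}=-e^{2\sigma}\Delta+W(e^{-\sigma}x),\qquad P':=i[P,A]=-2\Delta-x\cdot\nabla W.
\end{equation}
The Mourre estimate holds uniformly in $\lambda$.

\begin{lemma}\label{lem_Mourre}
There are $\theta>0$ and an open interval $J$ with $1\in J\subset(1/2,2)$ such that $\<P'u,u\>\ge8\theta\norm u_2^2$ for all $\lambda>0$ and all $u$ in the range of $\one_J(P)$.
\end{lemma}

\begin{proof}
Undoing the dilation, we need $-2\Delta-x\cdot\nabla V\gtrsim H$ on the range of $\one_{\lambda^2J}(H)$. In Theorem \ref{thm2} this is clear, since $-x\cdot\nabla V\gtrsim V$. In Theorem \ref{thm1},
$$
-2\Delta-x\cdot\nabla V\ge c'H-C\one_{|x|\le R_0},\qquad c'>0.
$$
By (H2) and Rellich's theorem, $K=\one_{|x|\le R_0}H^{-1/2}$ extends to a compact operator. It suffices to show that $\sup_\lambda\norm{K\one_{\lambda^2J}(H)}\to0$ as $J$ shrinks to $\{1\}$. Approximating $K$ by operators of finite rank, we need only $\sup_\lambda\norm{\one_{\lambda^2J}(H)f}_2\to0$ for fixed $f$. By (F3), the bounded monotone function $s\mapsto\norm{\one_{(0,e^s)}(H)f}_2^2$ is continuous on $\R$. It is therefore uniformly continuous, which is the claim.
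\end{proof}

We fix $\psi\in C_0^\infty(J;[0,1])$ equal to $1$ on an open interval $J_0\ni1$, and set $\Psi=\psi(P)$. Since $W\ge0$, we have $\norm{\nabla\Psi}\le\sqrt2$. Given $\varphi\in C_0^\infty(J_0)$, we denote by $\tilde\varphi\in C_0^\infty(J_0)$ a function equal to $1$ on $\supp\varphi$. The named constants $c_0,c_1,c_2,\eta,\delta,M$ below do not depend on $\varphi$.

\subsection{Littlewood--Paley decomposition}
Both main theorems follow from an estimate at a single energy.

\begin{theorem}\label{thm_loc}
For $\varphi\in C_0^\infty(J_0)$ and all admissible pairs, uniformly in $\lambda>0$,
\begin{align}
\label{loc1}
\norm{\varphi(P)U(t)f}_{L^p_tL^q_x}&\lesssim\norm f_2,\\
\label{loc2}
\bignorm{\int_{s<t}\varphi(P)^2U(t-s)F(s)ds}_{L^p_tL^q_x}&\lesssim\norm F_{L^{\tilde p'}_tL^{\tilde q'}_x}.
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}, assuming Theorem \ref{thm_loc}]
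By \eqref{loc1} and its dual, \eqref{loc2} also holds for the integral over $\R$, and hence over $s>t$. Restricting $F$ to half-lines gives it for $\int_0^t$. By scaling, we may replace $\varphi(P)$ and $U(t)$ by $\varphi(\lambda^{-2}H)$ and $e^{-itH}$.

Choose $\kappa>1$ and $\varphi\in C_0^\infty(J_0)$ with $\sum_{j\in\Z}\varphi(\kappa^{-j}s)^4=1$ for $s>0$, and let $\varphi_j=\varphi(\kappa^{-j}H)$. As $\ker H=0$, we have $\sum\varphi_j^4=1$. For $2\le q<\infty$,
$$
\sum_j\norm{\varphi_jg}_{q'}^2\lesssim\norm g_{q'}^2,\qquad \norm f_q^2\lesssim\sum_j\norm{\varphi_j^3f}_q^2.
$$
The first bound follows from (F2), applied to $\sum\pm\varphi_j$, and the inequalities of Khintchine and Minkowski. The second follows by duality. Since $\tilde p'\le2\le p$,
\begin{align*}
\bignorm{\int_0^te^{-i(t-s)H}F(s)ds}_{L^p_tL^q_x}^2
&\lesssim\sum_j\bignorm{\int_0^t\varphi_j^2e^{-i(t-s)H}\varphi_jF(s)ds}_{L^p_tL^q_x}^2\\
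&\lesssim\sum_j\norm{\varphi_jF}_{L^{\tilde p'}_tL^{\tilde q'}_x}^2\lesssim\norm F_{L^{\tilde p'}_tL^{\tilde q'}_x}^2.
\end{align*}
In the same way, $\norm{e^{-itH}u_0}_{L^p_tL^q_x}^2\lesssim\sum\norm{\varphi_j^2u_0}_2^2=\norm{u_0}_2^2$.
\end{proof}

\subsection{Functional calculus}

\begin{lemma}\label{lem_fc}
There is $c_0\in(0,1)$ such that every $\varphi\in C_0^\infty(J)$ has the following properties.
\begin{itemize}
\item[\rm(1)] $\one_EU(t)\varphi(P)\one_{E'}=O(d^{-\infty})$ if $E,E'\subset\R^n$ and $\dist(E,E')\ge d\ge4|t|$.
\item[\rm(2)] $\varphi(P)\one_{|x|\le2c_0L}=O(L^{-\infty})$.
\item[\rm(3)] $\norm{\varphi(P)f}_{\cH^m(|x|>cL)}\lesssim\norm f_2$ for each fixed $m$ and $c>0$.
\item[\rm(4)] The kernel $\varphi(P)(\cdot,y)$ is real and concentrated at $y$. Moreover, $\norm{\varphi(P)}_{a\to b}\lesssim1$ for $1\le a\le b\le\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) With $g_t(r)=e^{-itr^2}\varphi(r^2)$ we have
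\begin{equation}\label{cos}
U(t)\varphi(P)=\frac1{2\pi}\int\hat g_t(s)\cos(s\sqrt P)\,ds.
\end{equation}
By (F1), only $|s|\ge d$ contributes. For such $s$ we have $|s+2tr|\ge|s|/4$ on $\supp g_t$, so integration by parts gives $|\hat g_t(s)|\le C_N\<s\>^{-N}$.

(2) We may assume $c_0L>1$. If $c_0$ is small, \eqref{W2} gives $W\ge2$ for $|x|\le4c_0L$. Let $\tilde P=-\Delta+\max(W,2)$. By (F1) and Duhamel's formula, $\cos(s\sqrt P)$ and $\cos(s\sqrt{\tilde P})$ agree on functions supported in $|x|\le2c_0L$ as long as $|s|\le2c_0L$. Since $\tilde P\ge2$, we have $\varphi(\tilde P)=0$. Now subtract the formulas \eqref{cos} for $P$ and $\tilde P$ at $t=0$.

(3) All the operators $P^j\varphi(P)$ are uniformly bounded. By \eqref{W1}, so are $W$ and its derivatives on $|x|>cL/2$. Interior elliptic regularity gives the claim.

(4) Write $\varphi(P)=\varphi_1(P)e^{-P}$ with $\varphi_1(s)=e^s\varphi(s)$. The function $e^{-P}(\cdot,y)$ is concentrated at $y$ by (F1), and $\varphi_1(P)$ is a real operator satisfying \eqref{preserve} by (1). This proves the first claim, so $\varphi(P)$ maps $L^1$ to $L^1\cap L^2$. The other bounds follow by duality, factorization of $\varphi$ and interpolation.
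\end{proof}

\subsection{Minimal velocity and local decay estimates}

\begin{proposition}\label{prop_mv}
There is $c_1\in(0,1)$ such that, for $\varphi\in C_0^\infty(J_0)$ and $t\ge0$,
\begin{align}
\label{mv}
\one_{|x|\le c_1t}\,U(t)\varphi(P)\,\one_{A\ge-\theta t}&=O(t^{-\infty}),\\
\label{ld}
\one_{|x|\le c_1t}\,U(t)\varphi(P)\,\one_{|x|\le c_1t}&=O(t^{-\infty}).
\end{align}
\end{proposition}

Let $\cA$ be the class of families of bounded operators $T$ for which $\sigma\mapsto e^{-i\sigma A}Te^{i\sigma A}$ is smooth in norm and each derivative $T^{(k)}$ at $\sigma=0$, $k\ge0$, is bounded uniformly in the parameters. Thus $T'=i[T,A]$. This class is a $*$-algebra. It contains the spectral projections of $A$ and the functions $\chi(x/r)$, and it contains $(1-T)^{-1}$ if $T\in\cA$ and $\norm T\le1/2$.

It also contains $g(P)$ for $g\in C_0^\infty((0,\infty))$. Indeed, by \eqref{W1} and \eqref{dil},
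$$
(P+1)^{-1/2}e^{-i\sigma A}(P+1)e^{i\sigma A}(P+1)^{-1/2}
$$
has uniformly bounded derivatives for $|\sigma|\le1$ and equals $1$ at $\sigma=0$. Inverting it shows that $(P+1)^{-1}\in\cA$. By Duhamel's formula, each derivative of $e^{is(P+1)^{-1}}$ along the dilations grows at most polynomially in $s$. Finally, $g(P)$ is the integral of these operators against a Schwartz function of $s$.

Fix $N\ge1$. For $T\in\cA$ and $0\le\ep\le1$, let
$$
T_\ep=\sum_{k=0}^N\frac{(-i\ep)^k}{k!}T^{(k)},\qquad \cD=\partial_\ep+[A,\,\cdot\,].
$$
The operation $\cD$ obeys Leibniz's rule, and $\cD T_\ep=i(-i\ep)^NT^{(N+1)}/N!$ has norm $O(\ep^N)$. For any family $Y_\ep$ such that $\partial_\ep Y_\ep$ and $[A,Y_\ep]$ are bounded and continuous in $\ep$,
\begin{equation}\label{key}
\norm{\one_{A\le a}Y_0\one_{A\ge b}}\le e^{\ep_0(a-b)}\norm{Y_{\ep_0}}+\int_0^{\ep_0}e^{\ep(a-b)}\norm{\cD Y_\ep}\,d\ep.
\end{equation}
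To see this, take $f$ and $h$ with compact $A$-spectral support in $[b,\infty)$ and $(-\infty,a]$, and integrate the identity
$$
\frac d{d\ep}\<Y_\ep e^{-\ep A}f,e^{\ep A}h\>=\<(\cD Y_\ep)e^{-\ep A}f,e^{\ep A}h\>.
$$

\begin{proof}[Proof of Proposition \ref{prop_mv}]
We shall prove that, for some $C_0$ independent of $\varphi$,
\begin{align}
\label{AA}
\one_{A\le\theta t}\,U(t)\varphi(P)\,\one_{A\ge-\theta t}&=O(t^{-\infty}),\qquad t\ge0,\\
\label{Ax}
\one_{|A|\ge C_0r}\,\varphi(P)\,\one_{|x|\le r}&=O(r^{-\infty}),\qquad r\ge1.
\end{align}
These imply the proposition with $c_1\le\theta/C_0$. Indeed, $\tilde\varphi(P)$ may be inserted next to each factor $\one_{|x|\le c_1t}$. By \eqref{Ax} for $\tilde\varphi$ and its adjoint, we may then insert $\one_{|A|\le\theta t}$ at the cost of $O(t^{-\infty})$, and \eqref{AA} applies.

\emph{Proof of \eqref{AA}.} Let $G=g(P)$, where $g\in C_0^\infty((0,\infty))$ and $g(s)=s$ on $J$. Differentiating $(G+1)(P+1)^{-1}\Psi=\Psi$ along the dilations and multiplying by $\Psi$ on the left, we get $\Psi G'\Psi=\Psi P'\Psi$. Lemma \ref{lem_Mourre} thus gives
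$$
\<G'u,u\>\ge8\theta\norm u_2^2-C\norm u_2\norm{(1-\Psi)u}_2.
$$
Since $(1-\Psi)^2\le1-\Psi$, it follows that $G'\ge4\theta-C(1-\Psi)$.

We compensate for the last term by a damping which vanishes on $J_0$. Put $\Lambda=G-i(1-\Psi)\in\cA$, so that $U(t)\varphi(P)=e^{-it\Lambda}\varphi(P)$. As $G'$ and $\Psi'$ are self-adjoint,
$$
\operatorname{Im}\Lambda_\ep=-(1-\Psi)-\ep G'+O(\ep^2)\le-3\theta\ep,\qquad 0\le\ep\le\ep_0,
$$
for a small $\ep_0=\ep_0(N)$. Therefore $\norm{e^{-it\Lambda_\ep}}\le e^{-3\theta\ep t}$. By Duhamel's formula,
$$
\cD e^{-it\Lambda_\ep}=-i\int_0^te^{-i(t-s)\Lambda_\ep}(\cD\Lambda_\ep)e^{-is\Lambda_\ep}ds.
$$
Hence $Y_\ep=e^{-it\Lambda_\ep}\varphi(P)_\ep$ satisfies $\norm{Y_\ep}\lesssim e^{-3\theta\ep t}$ and $\norm{\cD Y_\ep}\lesssim\<t\>\ep^Ne^{-3\theta\ep t}$. By \eqref{key}, the operator in \eqref{AA} has norm
$$
\lesssim e^{-\theta\ep_0t}+\<t\>\int_0^{\ep_0}\ep^Ne^{-\theta\ep t}d\ep\lesssim\<t\>^{-N}.
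$$

\emph{Proof of \eqref{Ax}.} Put $X=\varphi(P)\one_{|x|\le r}$ and $T=\chi(x/2r)\Psi\in\cA$. By Lemma \ref{lem_fc}(1), $TX=X+O(r^{-\infty})$. Also $\norm{AT}\le C_1r$, because $\norm{\nabla\Psi}\le\sqrt2$. With $\Pi=\one_{|A|>2C_1r}$ we thus have $\norm{\Pi T}\le1/2$, so $S=(1-\Pi T)^{-1}\in\cA$ and
$$
X=S(1-\Pi T)X=S\one_{|A|\le2C_1r}X+O(r^{-\infty}).
$$
Applying \eqref{key} to $S_\ep$ and $(S^*)_\ep$ gives $\one_{|A|\ge3C_1r}S\one_{|A|\le2C_1r}=O(r^{-\infty})$. This proves \eqref{Ax} with $C_0=3C_1$.
\end{proof}

\section{Homogeneous estimates}\label{sec_hom}
We shall derive \eqref{loc1} from the following dispersive bounds.

\begin{theorem}\label{thm_disp}
There are constants $\delta>0$, $M\ge1$ and operators $B_\pm$, uniformly bounded on $L^1$ and $L^2$, such that
$$
\Psi=B_++B_-+B_0,\qquad B_0=\Psi\chi_L,\quad \chi_L(x)=\chi\Big(\frac x{ML}\Big),
$$
and such that, for every $\varphi\in C_0^\infty(J_0)$,
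\begin{align}
\label{short}
\norm{U(t)\varphi(P)}_{1\to\infty}&\lesssim\<t\>^{-n/2},\qquad |t|\le\delta L,\\
\label{long}
\norm{U(t)\varphi(P)B_\pm}_{1\to\infty}&\lesssim\<t\>^{-n/2},\qquad \pm t\ge0.
\end{align}
\end{theorem}

\subsection{The energy estimate}
Fix an integer $k>n/2$.

\begin{lemma}\label{lem_energy}
There is $\eta_0>0$ with the following property. Let $b(\tau,z)$ be real and smooth on $[1,\tau_1]\times\R^n$, bounded with all its derivatives, and suppose that
$$
\int_1^{\tau_1}\norm{\nabla b(\tau)}_{C^{k+1}}\frac{d\tau}\tau\le\eta_0.
$$
If $w\in C^1([1,\tau_1];\cS(\R^n))$ and $(i\partial_\tau+\tau^{-2}\Delta-b)w=g$, then
$$
\norm{w(\tau_1)}_\infty\lesssim\norm{w(1)}_{\cH^k}+\int_1^{\tau_1}\tau^k\norm{g(\tau)}_{\cH^k}d\tau,
$$
with a constant depending only on $n$ and $k$.
\end{lemma}

\begin{proof}
Solve $\partial_\tau S+\tau^{-2}|\nabla S|^2+b=0$, $S(1)=0$, by characteristics. The solution persists, with all derivatives bounded, as long as $\nabla^2S$ stays bounded, since the flow of $2\tau^{-2}\nabla S$ then stays bi-Lipschitz. Put
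$$
\beta(\tau)=\norm{\nabla S(\tau)}_{C^{k+1}},\qquad\gamma(\tau)=\int_1^\tau s^{-2}\beta(s)ds.
$$
For $1\le|\alpha|\le k+2$ we have
$$
|(\partial_\tau+2\tau^{-2}\nabla S\cdot\nabla)\partial^\alpha S|\le|\partial^\alpha b|+C\tau^{-2}\beta^2.
$$
Integration along the flow and Gronwall's lemma give
$$
\beta(\tau)\le e^{C\gamma(\tau)}\int_1^\tau\norm{\nabla b(s)}_{C^{k+1}}ds.
$$
By Fubini's theorem, $\gamma\le\eta_0e^{C\gamma}$. If $e^{2C\eta_0}<2$, continuity yields $\gamma\le2\eta_0$, and then $\beta(\tau)\le2\eta_0\tau$. In particular $S$ exists on all of $[1,\tau_1]$.

The amplitude $a=e^{-iS}w$ solves
$$
\partial_\tau a=\tau^{-2}\big(i\Delta-2\nabla S\cdot\nabla-(\Delta S)\big)a-ie^{-iS}g.
$$
The operator in parentheses is skew-symmetric. For $|\alpha|\le k$, its commutator with $\partial^\alpha$ maps $\cH^k$ to $L^2$ with norm $O(\beta)$. Hence
$$
\frac d{d\tau}\norm a_{\cH^k}\lesssim\tau^{-2}\beta\norm a_{\cH^k}+(1+\beta)^k\norm g_{\cH^k}.
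$$
We conclude by Gronwall's lemma, since $\gamma\le2\eta_0$ and $\norm w_\infty=\norm a_\infty\lesssim\norm a_{\cH^k}$.
\end{proof}

\begin{proposition}\label{prop_decay}
Let $c_2=c_1/17$. There is $\eta>0$ with the following property. Let $f$ be concentrated at $y$, with $R=|y|\ge c_0L$, and let $u(t)=U(t)\varphi(P)f$, with $\varphi\in C_0^\infty(J_0)$. Suppose that
\begin{gather}
\label{escape}
\one_{|x|\le c_2(R+t)}u(t)=O((R+t)^{-\infty}),\qquad0\le t\le T,\\
\label{force}
L^\mu\int_0^T(R+t)^{-1-\mu}dt\le\eta.
\end{gather}
Then $\norm{u(T)}_\infty\lesssim\<T\>^{-n/2}$.
\end{proposition}

\begin{proof}
Set
$$
r=\frac{c_2(R+t)}4,\qquad v=(1-\chi(x/r))u,\qquad Q=(1-\chi(2x/r))W.
$$
Note that $r\gtrsim L$. Since $Q=W$ on $\supp v$,
$$
(i\partial_t+\Delta-Q)v=E:=-[i\partial_t+\Delta,\chi(x/r)]u.
$$
The error $E$ involves only the values of $u$ on $r\le|x|\le2r$. There $u$ coincides with $\tilde u=(\chi(x/2r)-\chi(2x/r))u$. This function is $O(r^{-\infty})$ by \eqref{escape}, and it is bounded in every $\cH^m$ by Lemma \ref{lem_fc}(3). From $\norm{\tilde u}_{\cH^m}^2\lesssim\norm{\tilde u}_2\norm{\tilde u}_{\cH^{2m}}$ we obtain
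\begin{equation}\label{err}
\norm{E(t)}_{\cH^k}\le C_N(R+t)^{-N}\quad\text{for all }N.
\end{equation}
Similarly, by Lemma \ref{lem_fc}(1) and (3), $v(0)$ is concentrated at $y$ and bounded in every $\cH^m$. Thus $v(0,y+\cdot)$ lies in a bounded subset of $\cS$. The same two facts show that $v\in C^1([0,T];\cS)$.

Now put $\tau=1+t$ and $x=y+\tau z$, and define
$$
(w,g)(\tau,z)=\tau^{n/2}e^{-i\tau|z|^2/4}(v,E)(t,x),\qquad b(\tau,z)=Q(t,x).
$$
Then $(i\partial_\tau+\tau^{-2}\Delta_z-b)w=g$ and $\norm{w(1)}_{\cH^k}\lesssim1$. We have $\tau\lesssim R+t$, and $|\tau z|\lesssim R+t$ on $\supp g$. So \eqref{err} gives $\norm{g(\tau)}_{\cH^k}\lesssim\tau^{-k-2}$. By \eqref{W1}, for $|\alpha|\ge1$,
$$
|\partial_z^\alpha b|\lesssim\tau^{|\alpha|}L^\mu(R+t)^{-\mu-|\alpha|}\lesssim\tau L^\mu(R+t)^{-1-\mu},
$$
with constants independent of $f$ and $\varphi$. If $\eta$ is small, Lemma \ref{lem_energy} therefore applies, and $\norm{v(T)}_\infty\lesssim\<T\>^{-n/2}$.

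Finally, $u=\Psi v+\Psi(u-v)$. Lemma \ref{lem_fc}(4) and \eqref{escape} give
$$
\norm{u(T)}_\infty\lesssim\norm{v(T)}_\infty+\norm{u(T)-v(T)}_2\lesssim\<T\>^{-n/2}.
$$
\end{proof}

\subsection{The dispersive estimates}

\begin{proof}[Proof of Theorem \ref{thm_disp}]
Let $k_y=\Psi(\cdot,y)$ and $R=|y|$. We first note that \eqref{escape} holds for $0\le t\le R/16$ whenever $f$ is concentrated at $y$. Indeed, $f=\one_{|x-y|\le R/4}f+O(R^{-\infty})$, and Lemma \ref{lem_fc}(1) applies with $d=R/4$.

\emph{Short times.} The kernel of $U(t)\varphi(P)$ is $u(t)=U(t)\varphi(P)k_y$. By complex conjugation we may take $0\le t\le\delta L$. If $R<c_0L$, Lemma \ref{lem_fc}(2) shows that $u(t)=O(L^{-\infty})$, and so
$$
\norm{u(t)}_\infty=\norm{\Psi u(t)}_\infty\lesssim L^{-n/2}\lesssim\<t\>^{-n/2}.
$$
If $R\ge c_0L$, Proposition \ref{prop_decay} applies, provided $\delta\le\min(c_0/16,\eta c_0^{1+\mu})$. This proves \eqref{short}.

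\emph{The outgoing part.} Fix $M\ge1$ with $M^{-\mu}\le\mu\eta$, and let $R\ge ML$. Then \eqref{force} holds for every $T$. Choose real even functions $\rho,h\in\cS(\R)$ of integral $1$, with $\supp\rho\subset[-\theta/32,\theta/32]$ and $\supp\hat h\subset[-1,1]$. The smoothed step function $m=\one_{[0,\infty)}*R^{-1}\rho(\cdot/R)*h$ is uniformly bounded, and
\begin{equation}\label{step}
m(a)=\frac12+\frac1\pi\int_0^1\frac{\sin\sigma a}\sigma\,\hat\rho(R\sigma)\hat h(\sigma)\,d\sigma.
\end{equation}
Put $f_y=m(A)k_y$. Since $k_y$ and its dilates are real, \eqref{step} shows that $k_y=f_y+\overline{f_y}$.

We claim that $f_y$ is concentrated at $y$. If $|x-y|\le r$ and $|\sigma|\le\min(1,r/R)$, then $|e^\sigma x-y|\le er+(e-1)r<5r$. For $r\ge1$, \eqref{step} therefore gives
$$
\norm{\one_{|x-y|\ge5r}\,m(A)\,\one_{|x-y|\le r}}\lesssim\int_{r/R}^\infty|\hat\rho(R\sigma)|\frac{d\sigma}\sigma\le C_Nr^{-N},
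$$
which is \eqref{preserve}.

Next, $f=f_y$ satisfies \eqref{escape} for all $t\ge0$. Only $t\ge R/16$ remains to be checked, and then $c_2(R+t)\le c_1t$. The half-line $a\le-\theta t$ is at distance at least $\theta t/2$ from the support of $\one_{[0,\infty)}*R^{-1}\rho(\cdot/R)$. As $h\in\cS$, this gives $\one_{A<-\theta t}f_y=O(t^{-\infty})$, and \eqref{escape} follows from \eqref{mv}. By Proposition \ref{prop_decay},
\begin{equation}\label{fy}
\norm{U(t)\varphi(P)f_y}_\infty\lesssim\<t\>^{-n/2},\qquad t\ge0,\quad|y|\ge ML.
\end{equation}

Let $B_+$ be the operator with kernel $f_y(x)(1-\chi_L(y))$, and let $B_-$ have the conjugate kernel. Then $B_++B_-=\Psi(1-\chi_L)$, and \eqref{long} follows from \eqref{fy} and its complex conjugate. The operators $B_\pm$ are bounded on $L^1$ because $\norm{f_y}_1\lesssim1$. They are bounded on $L^2$ because, by the Cauchy--Schwarz inequality,
$$
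\norm{B_\pm g}_2^2\lesssim\iint_{|y|\ge ML}\<x-y\>^{2n}|f_y(x)|^2|g(y)|^2dxdy\lesssim\norm g_2^2.
$$
\end{proof}

\subsection{Proof of \eqref{loc1}}
Let $\Phi=\varphi(P)$ and $\tilde\Phi=\tilde\varphi(P)$. Then
$$
\Phi U(t)=T_+(t)+T_-(t)+T_0(t),\qquad T_\nu(t)=\tilde\Phi B_\nu^*\Phi U(t).
$$
The operators $\tilde\Phi$ and $B_\nu$ are bounded on $L^1$ and $L^2$. So $\norm{T_\nu(t)}\lesssim1$, and \eqref{long} gives
\begin{equation}\label{oneside}
\norm{T_\nu(t)T_\pm(s)^*}_{1\to\infty}\lesssim|t-s|^{-n/2},\qquad\pm(t-s)>0,\quad\nu\in\{+,-,0\}.
\end{equation}
For $T_\pm(t)T_\pm(s)^*$, taking adjoints removes the restriction on the sign of $t-s$. By (F4), $T_\pm$ are bounded from $L^2$ to $L^p_tL^q_x$.

To treat $T_0$, let $t_j=j\delta L$ and $I_j=[t_j,t_{j+1})$. Define $K_j:L^2\to L^p(I_j;L^q)$ by $K_jf=T_0(\cdot)f$.

\begin{lemma}\label{lem_block}
The norm of $K_jK_l^*:L^{p'}(I_l;L^{q'})\to L^p(I_j;L^q)$ is $O(\<j-l\>^{-2})$.
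\end{lemma}

\begin{proof}
By \eqref{short} and (F4), $\norm{\tilde\Phi U(t-s)g}_{L^p(I_j;L^q)}\lesssim\norm g_2$ uniformly in $j$ and $s$. For $u(t)=\Phi U(t)f$, Duhamel's formula reads
$$
T_0(t)f=\tilde\Phi U(t-t_j)\chi_Lu(t_j)+i\int_{t_j}^t\tilde\Phi U(t-s)\Psi[P,\chi_L]u(s)ds.
$$
Let $\Omega=\{|x|\le2ML\}$. Since $[P,\chi_L]u=(\Delta\chi_L)u-2\nabla\cdot(u\nabla\chi_L)$, we have $\norm{\Psi[P,\chi_L]u}_2\lesssim L^{-1}\norm{\one_\Omega u}_2$. Minkowski's inequality now gives
$$
\norm{K_jf}_{L^p(I_j;L^q)}\lesssim\sup_{t\in I_j}\norm{\one_\Omega\Phi U(t)f}_2.
$$
We use this bound, take adjoints, and use it again. In the natural operator norms,
$$
\norm{K_jK_l^*}\lesssim\sup_{t\in I_j}\norm{K_lU(-t)\Phi\one_\Omega}\lesssim\sup_{t\in I_j,\,s\in I_l}\norm{\one_\Omega\Phi^2U(s-t)\one_\Omega}.
$$
The right side is always $O(1)$. If $|j-l|\ge1+2M/(c_1\delta)$, then $\Omega\subset\{|x|\le c_1|t-s|\}$, and \eqref{ld} or its adjoint gives the claim.
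\end{proof}

Since $p'\le p$, convolution with $\<j\>^{-2}$ maps $\ell^{p'}$ to $\ell^p$. Hence $T_0T_0^*$ is bounded from $L^{p'}_tL^{q'}_x$ to $L^p_tL^q_x$, and $T_0$ is bounded from $L^2$ to $L^p_tL^q_x$. This proves \eqref{loc1}.

\section{Inhomogeneous estimates}\label{sec_inhom}
If $\tilde p'<p$, then \eqref{loc2} follows from \eqref{loc1} and (F5). There remains the double endpoint, where $n\ge3$, $p=\tilde p=2$ and $q=\tilde q=2n/(n-2)$. We need a version of (F4) for two families. It is implicit in \cite{KeTa} and was used in \cite{HaZh,Miz}. We include a proof, following \cite{Had2}.

\begin{lemma}\label{lem_two}
For $i=1,2$, suppose that $\norm{T_i(t)}\lesssim1$ and $\norm{T_i(t)f}_{L^2_tL^q_x}\lesssim\norm f_2$. If $\norm{T_1(t)T_2(s)^*}_{1\to\infty}\lesssim|t-s|^{-n/2}$ for $s<t$, then
\begin{equation}\label{bil}
\Big|\iint_{s<t}\<T_2(s)^*F(s),T_1(t)^*G(t)\>\,dsdt\Big|\lesssim\norm F_{L^2_tL^{q'}_x}\norm G_{L^2_tL^{q'}_x}.
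\end{equation}
The same conclusion holds if the dispersive bound is assumed for $s>t$ instead.
\end{lemma}

\begin{proof}
We may take $F$ and $G$ simple. Let $\omega=(|F|/\norm{F(t)}_{q'})^{2/(n+2)}$ on $\{F\ne0\}$. Then $\norm{\omega(t)}_n\le1$ and $\norm{F(t)/\omega(t)}_2=\norm{F(t)}_{q'}$. Put
$$
F_j=F\one_{2^{-j}\le\omega<2^{1-j}},\qquad a_j=2^j\norm{F_j}_{L^2_tL^2_x}.
$$
Thus $\sum a_j^2\lesssim\norm F_{L^2_tL^{q'}_x}^2$. The set where $F_j(t)\ne0$ has measure at most $2^{jn}$, so
$$
\norm{F_j}_{L^2_tL^{q'}_x}\le a_j,\qquad\norm{F_j}_{L^2_tL^1_x}\le2^{j(n/2-1)}a_j.
$$
Define $G_l$ and $b_l$ from $G$ in the same way, and consider the integral in \eqref{bil} for the pair $(F_j,G_l)$. For $d>0$, the dispersive bound and Young's inequality show that the region $t-s>d$ contributes $O((2^{j+l}/d)^{n/2-1}a_jb_l)$. By the dual of the homogeneous estimate for $T_2$, the region $0<t-s\le d$ contributes at most a constant times
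$$
\int\norm{F_j}_{L^2((t-d,t);L^{q'})}\norm{G_l(t)}_2\,dt\le d^{1/2}2^{-l}a_jb_l.
$$
By symmetry, $2^{-l}$ may be replaced here by $2^{-\max(j,l)}$. With $d=2^{j+l+|j-l|/2}$, both contributions are $O(2^{-|j-l|/4}a_jb_l)$. Summing over $j$ and $l$ gives \eqref{bil}.

If the dispersive bound holds for $s>t$, time reversal gives the estimate for the integral over $s>t$. We subtract this from the integral over $\R^2$, which is controlled by the homogeneous estimates.
\end{proof}

\begin{proof}[Proof of \eqref{loc2} at the double endpoint]
We have
$$
\Phi^2U(t-s)=\sum_{\nu,\nu'\in\{+,-,0\}}T_\nu(t)T_{\nu'}(s)^*.
$$
If $(\nu,\nu')\ne(0,0)$, then \eqref{oneside} or its adjoint gives the dispersive bound for one sign of $t-s$, and Lemma \ref{lem_two} applies.

For $\nu=\nu'=0$, split the region $s<t$ into the squares $I_j\times I_l$ with $l<j$ and the triangles inside the squares $I_j\times I_j$. The squares are summed by Lemma \ref{lem_block}. On each triangle write
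$$
T_0(t)T_0(s)^*=\tilde\Phi\chi_L\,\Phi^2U(t-s)\,\chi_L\tilde\Phi.
$$
The outer factors are bounded on every Lebesgue space. The middle factor satisfies the retarded estimate on $I_j$, by \eqref{short} and (F4). As the intervals $I_j$ are disjoint, these bounds sum in $\ell^2$. This completes the proof of Theorem \ref{thm_loc}, and hence of Theorems \ref{thm1} and \ref{thm2}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BoTz1} J.-M. Bouclet, N. Tzvetkov, \emph{Strichartz estimates for long range perturbations}, Amer. J. Math. 129 (2007), 1565--1609.
\bibitem{BoTz2} J.-M. Bouclet, N. Tzvetkov, \emph{On global Strichartz estimates for non-trapping metrics}, J. Funct. Anal. 254 (2008), 1661--1682.
\bibitem{BPST} N. Burq, F. Planchon, J. Stalker, A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay}, Indiana Univ. Math. J. 53 (2004), 1665--1680.
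\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.
\bibitem{ChKi} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.
\bibitem{DeGe} J. Derezi\'nski, C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.
\bibitem{DOS} X. T. Duong, E. M. Ouhabaz, A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002), 443--485.
\bibitem{GiVe} J. Ginibre, G. Velo, \emph{Long range scattering and modified wave operators for some Hartree type equations I}, Rev. Math. Phys. 12 (2000), 361--429.
\bibitem{GVV} M. Goldberg, L. Vega, N. Visciglia, \emph{Counterexamples of Strichartz inequalities for Schr\"odinger equations with repulsive potentials}, Int. Math. Res. Not. (2006), Art. ID 13927.
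\bibitem{Gre} E. Grenier, \emph{Semiclassical limit of the nonlinear Schr\"odinger equation in small time}, Proc. Amer. Math. Soc. 126 (1998), 523--530.
\bibitem{Had1} S. Hadama, \emph{Uniform dispersive estimates for the semi-classical Hartree equation with long-range interaction}, arXiv:2507.12577.
\bibitem{Had2} S. Hadama, \emph{An alternative proof of the Keel--Tao endpoint Strichartz estimates}, arXiv:2610.40434.
\bibitem{HaTo} S. Hadama, S. Toyoshima, \emph{Endpoint orthonormal Strichartz estimates}, arXiv:2608.21823.
\bibitem{HaZh} A. Hassell, J. Zhang, \emph{Global-in-time Strichartz estimates on nontrapping, asymptotically conic manifolds}, Anal. PDE 9 (2016), 151--192.
\bibitem{HSS} W. Hunziker, I. M. Sigal, A. Soffer, \emph{Minimal escape velocities}, Comm. Partial Differential Equations 24 (1999), 2279--2295.
\bibitem{JMP} A. Jensen, E. Mourre, P. Perry, \emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 207--225.
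\bibitem{KaMi} M. Kawamoto, H. Mizutani, \emph{Modified scattering for nonlinear Schr\"odinger equations with long-range potentials}, arXiv:2308.13254.
\bibitem{KeTa} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.
\bibitem{Miz} H. Mizutani, \emph{Strichartz estimates for Schr\"odinger equations with slowly decaying potentials}, J. Funct. Anal. 279 (2020), 108789; arXiv:1808.06987.
\bibitem{Mou} E. Mourre, \emph{Link between the geometrical and the spectral transformation approaches in scattering theory}, Comm. Math. Phys. 68 (1979), 91--94.
\bibitem{Nak} S. Nakamura, \emph{Low energy asymptotics for Schr\"odinger operators with slowly decreasing potentials}, Comm. Math. Phys. 161 (1994), 63--76.
\bibitem{ReSi} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.
\bibitem{RoSc} I. Rodnianski, W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004), 451--513.
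\bibitem{Sik} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. 247 (2004), 643--662.
\bibitem{Sim} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. 7 (1982), 447--526.
\bibitem{StTa} G. Staffilani, D. Tataru, \emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients}, Comm. Partial Differential Equations 27 (2002), 1337--1372.
\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.
\bibitem{Tai} K. Taira, \emph{A remark on Strichartz estimates for Schr\"odinger equations with slowly decaying potentials}, Proc. Amer. Math. Soc. 150 (2022), 3953--3958.
\bibitem{Won} W. W. Y. Wong, \emph{A commuting-vector-field approach to some dispersive estimates}, arXiv:1701.01460.
\bibitem{Yaf} D. R. Yafaev, \emph{Wave operators for the Schr\"odinger equation}, Theoret. and Math. Phys. 45 (1980), 992--998.
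\end{thebibliography}

\end{document}
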